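\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,cite}
\usepackage[shortlabels]{enumitem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\NC}{C_{\mathrm{NC}}}
\newcommand{\SD}{C_{\mathrm{SD}}}

\begin{document}

\title{Increasing the classical data throughput in quantum networks by more than a factor of two with only two transmitter-receiver pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Combining network coding with superdense coding is known to give $2-\epsilon$ times the classical throughput of either technique alone, in networks whose number of transmitter-receiver pairs grows as $\epsilon$ shrinks. This paper shows that two pairs suffice for a factor exceeding $9/4$, even when the comparison includes all nonlinear classical codes. For a single pair, the factor $2-\epsilon$ is shown to be achievable and $2$ to be an upper bound. Two is therefore the least number of pairs for which the factor can exceed two. Exceeding it requires nonlinear coding, as linear stabiliser protocols cannot do so in any network.
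\end{abstract}

\section{Introduction}

\textit{Superdense coding} \cite{BW} doubles the classical data-rate of a qubit link whose ends share entanglement, and \textit{network coding} \cite{ACLY} allows several bitstreams to occupy one link at once. Herbert \cite{Herbert} showed that these techniques can assist each other in a directed network of noiseless links. In his construction, quantum linear network coding (QLNC) \cite{dBH} supplies the Bell pairs that superdense coding consumes. With $k$ transmitter-receiver pairs, the throughput is about $2k/(k+1)$ times that of either technique alone. Two questions follow:
\begin{itemize}
\item \textbf{Is the factor of two a limit?} It is the limit for a single link, and the construction in \cite{Herbert} approaches it from below.
\item \textbf{How many pairs are needed?} That construction needs about $2/\epsilon$ pairs to reach $2-\epsilon$, and gives only $4/3$ with two pairs.
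\end{itemize}
Related advantages are known in other settings. Leung, Oppenheim and Winter \cite{LOW} found that free entanglement exactly doubles the classical rates of the quantum Butterfly network. George and Doolittle \cite{GD} obtained a factor of two for computing functions over a network. Yao and Jafar \cite{YJ} obtained much larger gains, but for multiple access channels with a random state, rather than for noiseless links.

The main result of this paper is that \textit{two} pairs suffice for any factor below
\[
\frac{12}{6-\ln 2}=2.261\ldots,
\]
whereas for \textit{one} pair the supremum is exactly $2$. The proof uses three earlier ideas: the failure of matroid duality for entropies, due to Kaced \cite{Kaced} and Csirmaz \cite{Csirmaz}; amplification by lexicographic products, due to Blasiak, Kleinberg and Lubetzky \cite{BKL}; and the passing of phase corrections backwards through a nonlinear code, due to Kobayashi \textit{et al.} \cite{KLNR11}. These lead to a separation with a very large number of pairs, and the principal difficulty is to retain a substantial separation with only two. The reduction to two pairs of Kamath \textit{et al.} \cite{KATW} concerns the exact achievability of one rate point, and does not supply such a ratio. A new entropy inequality, Lemma~\ref{chain}, is used instead.

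\section{Network architecture}

The setting is that of \cite{Herbert}. Nodes are joined by noiseless directed links, each either classical or quantum. In time $T$, a link of data-rate $c$ carries at most $cT$ bits or qubits respectively. Local operations are free, and there is no prior entanglement or free classical communication. Transmitter $t_j$ must send a uniformly random message $M_j$ to receiver $r_j$, for $1\le j\le k$. The messages are independent, and the error probability must vanish as $T\to\infty$. All networks constructed below are acyclic, so each node may be assumed to act once, after receiving all of its inputs.

\begin{defn}
The data throughput is the mean of the $k$ message rates. Its supremum over all quantum protocols is $C$.
\end{defn}

\begin{defn}
The throughput of network coding alone, $\NC$, is the supremum over all classical codes, linear or not, where a quantum link carries one bit in place of each qubit.
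\end{defn}

\begin{defn}
The throughput of superdense coding alone, $\SD$, is the supremum over quantum protocols obeying two routing rules:
\begin{enumerate}[(R1)]
\item Each use of each link is assigned in advance to one pair, and the pairs run independent protocols on their own link uses.
\item At a relay whose links are all classical, each outgoing bit is a copy of an incoming bit specified in advance.
\end{enumerate}
\end{defn}

\noindent The last definition includes the routed superdense coding considered in \cite{Herbert}. It also permits teleportation and entanglement swapping with forwarded corrections.

\begin{defn}
The gain of a network with $\NC>0$ is $C/\max(\NC,\SD)$. The supremum of the gain over all networks with $k$ pairs is $\Gamma_k$.
\end{defn}

\noindent Throughout, $[n]=\{1,\dots,n\}$, random variables take finitely many values, and $X_S$ denotes $(X_v)_{v\in S}$.

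\section{Main results}

The idea is to take many parallel Butterfly networks and replace one side link of each by a shared chain of components. Given entanglement, each component behaves as a bundle of perfect wires. A classical code can move information through the component, but cannot keep it on the correct wire. Separately, each link that limits the throughput is replaced by a small network whose rate doubles only when network coding and superdense coding are used together.

\begin{proposition}\label{main}
For every $\delta>0$ there is an acyclic network with two transmitter-receiver pairs whose gain is at least $12/(6-\ln 2)-\delta$.
\end{proposition}

\noindent The proof follows four preliminary results. The first provides the small network just mentioned, and also settles the case of one pair.

\begin{proposition}\label{one}
For every $L\ge1$ there is a network with one pair in which QLNC combined with superdense coding achieves throughput $2$, while $\NC=1$ and $\SD\le 1+2/L$. Moreover, $\Gamma_k\le 2k$ for every $k$.
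\end{proposition}

\begin{proof}
The network, called a \textit{doubler}, has transmitter $t=w_0$, receiver $r=w_{L+1}$, and relays $c_0,\dots,c_L$, $w_1,\dots,w_L$ and $m$. Its links are:
\begin{enumerate}[(a)]
\item a quantum link $t\to r$ of rate $1$;
\item quantum links $c_i\to w_i$ and $c_i\to w_{i+1}$ of rate $1$, for $0\le i\le L$;
\item classical links $w_i\to m$ for $1\le i\le L$, and $m\to r$, all of rate $2$.
\end{enumerate}
The following procedure, which sums Pauli corrections as in \cite{KLNR09,dBH}, sends two bits per unit time:
\begin{enumerate}[\itshape i.]
\item Each $c_i$ sends the halves of a Bell pair to $w_i$ and $w_{i+1}$.
\item Each of $w_1,\dots,w_L$ performs a Bell measurement and sends the two outcome bits to $m$.
\item Node $m$ sends the modulo-2 sum of these two-bit strings to $r$. This specifies the Pauli correction that leaves $t$ and $r$ with a known Bell pair.
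\item That pair is used for superdense coding on link (a).
\end{enumerate}
Link (a) is the only link leaving $t$, so $\NC=1$.

Now consider a protocol obeying (R2) that sends $q$ qubits on link (a) and $g$ bits on $m\to r$. Suppose $t$ has a classical input $x$ and $r$ produces a classical output $y$. Then there is a probability distribution $\pi$ with
\begin{equation}\label{dom}
\Pr(y\mid x)\le 2^{\,q+g/L}\,\pi(y)\qquad\text{for all }x,y.
\end{equation}
To see this, choose $i$ such that at most $g/L$ of the forwarded bits come from $w_i$, and call these bits $G$. Let $A$ be the qubits on link (a), $K$ the bits forwarded from $w_1,\dots,w_{i-1}$, and $F$ everything else that $r$ receives. Once $G$ is traced out, $AK$ and $F$ come from independent parts of the network. The marginals on $K$ and $F$ do not depend on $x$. As $G$ and $K$ are classical, the state received by $r$ satisfies
\[
\rho_x^{GAKF}\le \mathbb{I}_G\otimes\rho_x^{AK}\otimes\rho^F\le \mathbb{I}_G\otimes \mathbb{I}_A\otimes\rho^K\otimes\rho^F .
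\]
The right-hand side is independent of $x$ and has trace at most $2^{q+g/L}$, which proves \eqref{dom}. A message of rate $R$ is therefore decoded with probability at most $2^{(1+2/L-R)T}$, so $\SD\le1+2/L$.

Finally, conveying $a$ uniformly random bits with success probability $p$ requires at least $\frac12(a-\log_2(1/p))$ qubits in the forward direction, whatever entanglement and backward communication are available \cite{NS}. Hence, in any network, the rate of pair $j$ is at most twice its directed minimum cut $\mu_j$, and $C\le2\max_j\mu_j$. Routing only the best pair gives $\NC\ge\max_j\mu_j/k$. Thus $\Gamma_k\le2k$.
\end{proof}

The next lemma gives the graph from which the components of the chain are built. A directed graph is specified by its in-neighbourhoods $N(i)$, and $O(j)=\{i:j\in N(i)\}$ denotes an out-neighbourhood. A \textit{reverse code} of rate $\alpha$ is a map $\sigma$ from tuples $y=(y_j)$ of $t$-bit strings, one per vertex, to strings of at most $\alpha t$ bits, such that every $y_j$ is determined by $\sigma(y)$ and $y_{O(j)}$. In other words, it is an index code for the reversed graph.

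A set function is \textit{almost entropic} if it is a limit of functions $S\mapsto H(X_S)$. Such functions form a closed convex cone \cite{ZY}, which is therefore also closed under conditioning. The following published result is used.

\medskip
\noindent\textbf{Theorem} (Kaced \cite{Kaced}; see Csirmaz \cite{Csirmaz})\textbf{.} \textit{There is a matroid whose rank function is almost entropic, but whose dual has a rank function that is not almost entropic.}

\begin{lemma}\label{graph}
For every $\epsilon>0$ there are a directed graph on $[n]$, an integer $\alpha\ge1$ and a number $\beta\le n$, with $\alpha\le\epsilon^2\beta$, such that the graph has a reverse code of rate $\alpha$ and all random variables $X=(X_1,\dots,X_n)$ satisfy
\begin{equation}\label{tc}
\sum_iH(X_i)-H(X)\ \ge\ \frac{\beta}{n}\sum_i I(X_i;X_{N(i)}).
\end{equation}
\end{lemma}

\noindent By averaging, \eqref{tc} also holds conditionally on any further random variable.

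\begin{proof}
Let $\mathcal M$ be the matroid in the theorem, with ground set $E$, and let $\rk$ be the rank function of its dual $\mathcal M^*$. Deleting coloops of $\mathcal M$ affects neither property, so every element may be assumed to lie in a circuit of $\mathcal M$. The first graph is a variant of the constructions of index coding problems from matroids in \cite{ESG,BKL}. Put
\[
J=\{(j,D): D\text{ is a circuit of }\mathcal M,\ j\in D\},\qquad A_j=\{(j',D')\in J:j\in D'\}.
\]
Let $R$ be a new set of size $\rk(E)$. The vertex set is the disjoint union $V=J\cup R\cup E$, with
\[
N(v)=J\ \ (v\in R),\qquad N(j)=R\ \ (j\in E),\qquad N((j,D))=\{j\}\cup\big(A_j\setminus\{(j,D)\}\big).
\]

\medskip\noindent\textit{Step 1: there are reverse codes of rate arbitrarily close to $|E|+|R|$.}
Fix $\eta>0$. Take random variables $(\xi_j)_{j\in E}$, with rational probabilities, whose joint entropies are within $\eta$ of the ranks in $\mathcal M$. Following \cite{CY}, let $\mathcal T$ be the set of sequences of length $a$ having exactly this empirical distribution, for large admissible $a$. Its projection $\mathcal T_S$ has size $2^{a(H(\xi_S)+o(1))}$. For $(j,D)\in J$, all fibres of $\mathcal T_D\to\mathcal T_{D\setminus j}$ have the same size, which is at most $2^{a(2\eta+o(1))}$.

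Number the elements within each fibre. This labels each member of $\mathcal T$ by $|J|$ numbers. The largest set $\mathcal C\subseteq\mathcal T$ with constant labels satisfies
\[
\log_2|\mathcal C|\ge a\big(|E|-|R|-(2|J|+1)\eta-o(1)\big).
\]
Within $\mathcal C$, coordinate $j$ is a function of the coordinates $D\setminus j$, for every $(j,D)\in J$. Embed each $\mathcal T_j$ in $\F_2^t$, where $t=\lceil a(1+2\eta)\rceil$. With positive probability, $\lceil |E|t\,2^{|E|t}/|\mathcal C|\rceil$ random translates of $\mathcal C$ cover $(\F_2^t)^E$. Fix such a cover, and let $\tau(z)$ be the index of the first translate containing $z$, padded to at least $|R|t$ bits. Then $\tau(z)$ has $(|R|+O(\eta)+o(1))t$ bits, and together with $z_{D\setminus j}$ it determines $z_j$.

The reverse code consists of the strings $y_j+\sum_{D\ni j}y_{(j,D)}$ for $j\in E$, followed by $\tau(y_E)$ with $y_R$ added to its first $|R|t$ bits. Decoding is as follows.
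\begin{itemize}
\item A vertex $j\in E$ knows every $y_{(j,D)}$, and so recovers $y_j$.
\item A vertex in $R$ knows $y_E$, and so recovers $y_R$.
\item A vertex $(j,D)$ knows $y_R$, and hence $\tau(y_E)$. It also knows every other $y_{(j',D')}$ with $j'\in D$. It recovers in turn $y_{D\setminus j}$, $y_j$ and $y_{(j,D)}$.
\end{itemize}

\medskip\noindent\textit{Step 2: a strict bound in the forward direction.}
Call an almost entropic function $h$ on $V$ \textit{closed} if $h(v\mid N(v))=0$ for all $v$. Let $\gamma$ be the maximum of $h(V)$ over closed $h$ with $h(v)\le1$ for all $v$. The maximum exists by compactness. Since $J$ determines $R$ and $E$, it follows that $\gamma\le|J|$.

Suppose that $h$ attains $h(V)=|J|$, so that the elements of $J$ are independent and have unit entropy. Given $j\in E$, choose $p=(j,D)\in A_j$. Then
\[
h(\{j\}\cup A_j)=h(\{j\}\cup (A_j\setminus p))\le|A_j|=h(A_j),
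\]
so $A_j$ determines $j$.

Let $S\subseteq E$, and extend a basis of $S$ to a basis $B$ of $\mathcal M^*$. For $j\in B$, let $D_j$ be the complement of the $\mathcal M^*$-closure of $B\setminus j$. This is a circuit of $\mathcal M$ meeting $B$ only in $j$. For $B'\subseteq B$, put $J'=J\setminus\{(j,D_j):j\in B'\}$. The removed elements have all their in-neighbours in $B'\cup J'$, so
\begin{equation}\label{basis}
h(B'\mid J')\ge|B'|.
\end{equation}
Taking $B'=B\cap S$ gives $h(S)\ge\rk(S)$. Now take $B'=B\setminus S$. For $j\in B'$ the circuit $D_j$ avoids $S$, so $J'$ contains $A_i$ for all $i\in S$ and therefore determines $S$. By \eqref{basis}, $h(B'\mid S)\ge|R|-\rk(S)$. Also $h(S\cup B')\le h(R)\le|R|$, whence $h(S)\le\rk(S)$. Thus $h$ restricts to $\rk$ on $E$, contrary to the choice of $\mathcal M$. Hence $\gamma<|J|$.

\medskip\noindent\textit{Step 3: an inequality for arbitrary variables.}
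The closed functions form a convex cone, and $h=0$ satisfies the constraints $h(v)\le 1$ strictly. Lagrange duality gives weights $\lambda_v\ge0$, summing to $\gamma$, such that $h(V)\le\sum_v\lambda_vh(v)$ for all closed $h$. Any $\lambda_v>1$ may be lowered to $1$, because applying the inequality to $h(\cdot\mid v)$ gives $h(V)\le h(v)+\sum_{u\ne v}\lambda_uh(u)$.

Let $(X_v)$ be arbitrary, put $d_v=H(X_v\mid X_{N(v)})$, and take $a$ independent copies. By the Slepian--Wolf theorem \cite{SW}, there are functions $Q_v$ of $X_v^a$ with
\[
H(X_v^a\mid X_{N(v)}^a,Q_v)=o(a),\qquad H(Q_v)=ad_v+o(a).
\]
Any limit point $h$ of $S\mapsto H(X_S^a\mid Q_V)/a$ is closed, and has $h(V)\ge H(X)-\sum_vd_v$ and $h(v)\le H(X_v)-d_v$. With $\nu_v=1-\lambda_v\in[0,1]$, it follows that
\begin{equation}\label{weights}
H(X)\le\sum_v\big[(1-\nu_v)H(X_v)+\nu_vH(X_v\mid X_{N(v)})\big].
\end{equation}
The total weight $\beta_0=\sum_v\nu_v$ is at least $|V|-\gamma$, and so exceeds $\alpha_0=|E|+|R|$.

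\medskip\noindent\textit{Step 4: amplification.}
The lexicographic product of graphs $(V,N)$ and $(V',N')$ has in-neighbourhoods
\[
N(u,v)=(N(u)\times V')\cup(\{u\}\times N'(v)).
\]
The infimum of the rates of reverse codes is submultiplicative under this product \cite[Section 2]{BKL}: each block $\{u\}\times V'$ is encoded, and then the results are encoded.

If the factors satisfy \eqref{weights} with weights $\nu$ and $\nu'$, then the product satisfies it with weights $\nu_u\nu'_v$. Indeed, apply the first inequality to the blocks $X_u=(X_{uv})_v$, and use
\begin{align*}
H(X_u)&\le\sum_vH(X_{uv}),\\
H(X_u\mid X_{N(u)})&\le\sum_v\big[(1-\nu'_v)H(X_{uv})+\nu'_vH(X_{uv}\mid X_{N(u,v)})\big].
\end{align*}
The $a$th power of the first graph therefore has a reverse code of rate $\alpha=\alpha_0^a+1$, and has total weight $\beta_0^a$. Its weights take at most $(a+1)^{|V|}$ values. Some value is thus shared by a set of $n$ vertices of total weight $\beta\ge\beta_0^a/(a+1)^{|V|}$. Restrict to these vertices, setting all other variables and strings to constants. Then \eqref{weights} becomes \eqref{tc}, and $\alpha/\beta\to0$ as $a\to\infty$.
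\end{proof}

Such a graph defines a \textit{bundle}. This is a network with input nodes $a_1,\dots,a_n$, output nodes $d_1,\dots,d_n$, two midway nodes $m_1,m_2$, and a helper. It has classical links $a_j\to d_i$ for $j\in N(i)$, and classical links $a_j\to m_1\to m_2\to d_i$ for all $i,j$. The helper has no incoming links, and has a quantum link to each $a_j$, each $d_i$, and $m_2$. The next protocol adapts the backward phase corrections of \cite{KLNR11}.

\begin{lemma}\label{bundle}
Given a reverse code $\sigma$ of rate $\alpha$ for $t$-bit strings, the bundle can deliver a string $u_j\in\F_2^t$ from $a_j$ to $d_j$, for all $j$ simultaneously and without error, while sending at most $\alpha t$ bits on $m_1\to m_2$.
\end{lemma}

\begin{proof}
Normalisation is omitted in the following procedure.
\begin{enumerate}[\itshape i.]
\item The helper distributes the state
\[
\sum_y\ \bigotimes_j\ket{\sigma(y),y_{O(j)}}_{a_j}\otimes\ket{y}_{m_2}\otimes\bigotimes_i\ket{y_i}_{d_i}.
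\]
\item The register at $a_j$ determines $y_j$, so $a_j$ can apply the phase $(-1)^{u_j\cdot y_j}$. It then measures all its qubits in the $X$-basis. Let the outcomes be $f_j$ on the copy of $\sigma(y)$, and $f_{ji}$ on the copy of $y_i$ for $i\in O(j)$. This introduces the phase $(-1)^{f_j\cdot\sigma(y)+\sum_if_{ji}\cdot y_i}$.
\item Node $a_j$ sends $f_j$ to $m_1$ and $f_{ji}$ to $d_i$. Node $m_1$ sends $f=\sum_jf_j$ to $m_2$.
\item Node $m_2$ cancels the phase $(-1)^{f\cdot\sigma(y)}$. It measures its copy of each $y_i$ in the $X$-basis, and sends the outcome $f'_i$ to $d_i$.
\end{enumerate}
The remaining state is a product, in which $d_i$ holds $\sum_{y_i}(-1)^{(u_i+f'_i+\sum_jf_{ji})\cdot y_i}\ket{y_i}$. An $X$-basis measurement, followed by subtraction of the received strings, gives $u_i$.
\end{proof}

A classical transmitter that controls all the inputs of a bundle can correlate them. Inequality \eqref{tc} then need only cost it a fraction $\beta/n$ of its rate, which is tiny. The next lemma shows that the loss becomes a fixed fraction when many bundles are placed in series, each acting along a different coordinate.

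Fix $0<\epsilon<1/4$ and a graph as in Lemma~\ref{graph}, and set
\[
b=\lceil\epsilon\beta\rceil,\qquad x=b/n,\qquad \theta=1-2b/\beta,\qquad \ell=\lceil(\ln2)/x\rceil,\qquad P=n^\ell .
\]
Since $\epsilon\beta\ge1$ and $\beta\le n$, these satisfy
\begin{equation}\label{par}
1/n\le x\le2\epsilon,\qquad 1-4\epsilon\le\theta\le1,\qquad \ell x=\ln2+O(\epsilon),\qquad \alpha/b\le\epsilon .
\end{equation}
From here on, implied constants are absolute. The $P$ elements of $[n]^\ell$ are called \textit{positions}.

\begin{lemma}\label{chain}
Let $X_p^s$, for $0\le s\le\ell$ and $p\in[n]^\ell$, be random variables of entropy at most $1$ in some fixed unit, and let $Q$ be another random variable. Suppose that, for $s\ge1$, each $X_p^s$ is a function of $Q$ and of those $X_{p'}^{s-1}$ for which $p'_s\in N(p_s)$ and $p'$ agrees with $p$ in all other coordinates. Then $U=X^0$ and $S=X^\ell$ satisfy
\[
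H(U\mid Q)\le\Big(1-\frac{\ln2}{2}+O(\epsilon)\Big)P+\frac12\sum_pH(U_p\mid S_p,Q).
\]
\end{lemma}

\begin{proof}
All entropies are conditioned on $Q$, which is suppressed. Choose indices $i_{s,j}\in[n]$, for $s\in[\ell]$ and $j\in[b]$, independently and uniformly. Entropies are evaluated for fixed indices and then averaged over them.

In step $(s,j)$, \textit{expose} the variables $U_p$ and $X_p^s$ at all positions with $p_s=i_{s,j}$. The steps are taken in lexicographic order, and steps $(s,1),\dots,(s,b)$ form stage $s$. A given position is missed by the first $s$ stages with probability $\omega_s=(1-1/n)^{bs}$.

An \textit{$s$-cell} is a set of $n^s$ positions obtained by fixing coordinates $s+1,\dots,\ell$. For $s\ge1$ it is a union of $n$ $(s-1)$-cells, called its \textit{slabs} and indexed by $p_s$. On an $s$-cell, the variables $X^1,\dots,X^s$ are functions of $U$ on that cell. Define
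\begin{align*}
e_s&=\frac1P\sum_{s\text{-cells}}H(U\text{ on the cell}\mid\text{variables exposed in the cell in stages }1,\dots,s),\\
\kappa_s&=\frac1P\sum_{s\text{-cells}}\ \sum_{j=1}^bH(X^s\text{ on slab }i_{s,j}\mid\text{variables exposed in the cell before step }(s,j)).
\end{align*}
Then $e_0\le1$. Three further estimates are needed.

\medskip\noindent\textit{The total cost.} Apply the chain rule in the order of exposure. The variables $X^s$ exposed in stage $s$ contribute at most $P\kappa_s$. Their values on $\{p:p_s=i_{s,j}\}$ determine $S$ on that set, because later layers do not act along coordinate $s$. So the first exposure of $U_p$ contributes at most $H(U_p\mid S_p)$. There is only one $\ell$-cell, and hence
\begin{equation}\label{total}
H(U)\le P\Big(\sum_s\kappa_s+e_\ell\Big)+(1-\omega_\ell)\sum_pH(U_p\mid S_p).
\end{equation}

\medskip\noindent\textit{The cost of one stage.} Suppose that $p_w=i_{w,j}$ for some $w<s$ and some $j$. Then $X_p^s$ is a function of variables $X_{p'}^w$ in the same $s$-cell with $p'_w=p_w$, and these are already exposed. Every other position contributes at most $1$. Each step of stage $s$ involves $P/n$ positions, so
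\begin{equation}\label{cost}
\kappa_s\le x\,\omega_{s-1}.
\end{equation}

\medskip\noindent\textit{The progress in one stage.} Fix an $s$-cell and the indices of the earlier stages. Write $\bar U_i$ and $\bar X_i$ for $U$ and $X^s$ on slab $i$, and $\bar U$ for $U$ on the whole cell. Then $\bar X_i$ is a function of $\bar U_{N(i)}$. Let $K_j$ be the variables exposed in the cell up to and including step $(s,j)$, with $K_0$ those from the earlier stages. Put
\[
F=\sum_iH(\bar U_i\mid K_0),\qquad \Delta_j=F-H(\bar U\mid K_j)\ge0 .
\]
The exposed variables are functions of $\bar U$. So, with $i=i_{s,j+1}$,
\[
\Delta_{j+1}-\Delta_j=H(\bar U_i\mid K_j)+H(\bar X_i\mid K_j)-I(\bar U_i;\bar X_i\mid K_j).
\]
Average this over $i$. The first term is at least $H(\bar U\mid K_j)/n=(F-\Delta_j)/n$. By \eqref{tc}, the mutual information is at most
\[
\frac1n\sum_iI(\bar U_i;\bar U_{N(i)}\mid K_j)\le\frac1\beta\Big(\sum_iH(\bar U_i\mid K_j)-H(\bar U\mid K_j)\Big)\le\frac{\Delta_j}{\beta}.
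\]
Let $\chi_j$ be the average of $H(\bar X_i\mid K_j)$. As $\beta\le n$, the averages satisfy
\[
\Delta_{j+1}\ge(1-2/\beta)\Delta_j+F/n+\chi_j .
\]
Since $(1-2/\beta)^b\ge\theta$, it follows that $\Delta_b\ge\theta\big(xF+\sum_{j=0}^{b-1}\chi_j\big)$. Summed over cells and averaged, $F$ is at most $Pe_{s-1}$, and $\sum_j\chi_j$ equals $P\kappa_s$. Therefore
\begin{equation}\label{progress}
e_s\le(1-\theta x)e_{s-1}-\theta\kappa_s .
\end{equation}

\medskip
Iterating \eqref{progress}, and then applying \eqref{cost}, gives
\begin{align*}
\sum_s\kappa_s+e_\ell&\le(1-\theta x)^\ell+\sum_{s=1}^\ell\big(1-\theta(1-\theta x)^{\ell-s}\big)\,x\,\omega_{s-1}\\
&=\frac12+\int_0^{\ln2}\Big(1-\frac{e^{y}}2\Big)e^{-y}\,dy+O(\epsilon)
=1-\frac{\ln2}2+O(\epsilon).
\end{align*}
Here \eqref{par} gives $(1-\theta x)^s=e^{-sx}+O(\epsilon)$ and $\omega_s=e^{-sx}+O(\epsilon)$ for $s\le\ell$, so the sum is a Riemann sum of mesh $x$. Finally, $\omega_\ell=\frac12+O(\epsilon)$ and $\sum_pH(U_p\mid S_p)\le P$. Substitution in \eqref{total} proves the lemma.
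\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
Call a link \textit{wide} if its rate is a constant large enough for the protocol below. The upper bounds will not depend on this constant. A \textit{narrow connection} from one node to another consists of a wide classical link into the node $t$ of a fresh doubler with $L=3$, that doubler, and a wide classical link out of its node $r$.

For each position $p$ there are nodes $a_p^0,\dots,a_p^\ell$, $d_p^1,\dots,d_p^\ell$, $v_p$, $v'_p$ and $z_p$. The network has six components:
\begin{enumerate}[(a)]
\item A narrow connection $t_1\to a_p^0$, for each $p$.
\item For each $s\in[\ell]$, and each line of $n$ positions differing only in coordinate $s$, a bundle with inputs $a_p^{s-1}$ and outputs $d_p^s$, indexed by $p_s$. Its link $m_1\to m_2$ has rate $2\alpha$, and its other links are wide.
\item A narrow connection $d_p^s\to a_p^s$, for each $s$ and $p$.
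\item Wide classical links $a_p^0\to v_p$ and $t_2\to v_p$, and a narrow connection $v_p\to v'_p$, for each $p$.
\item Wide classical links $v'_p\to r_1$ for each $p$, and $t_2\to r_1$.
\item Wide classical links $v'_p\to z_p$ and $a_p^\ell\to z_p$, and a narrow connection $z_p\to r_2$, for each $p$.
\end{enumerate}

\noindent\textit{Both techniques together.} By Proposition~\ref{one}, each narrow connection carries two bits per unit time. Let $2T$ be a multiple of the string length of the reverse code. Split the messages $M_1$ and $M_2$ into $2T$-bit strings $u_p$ and $u'_p$, one per position.
\begin{enumerate}[\itshape i.]
\item Transmitter $t_1$ sends $u_p$ to $a_p^0$. By Lemma~\ref{bundle}, components (b) and (c) deliver it to $a_p^\ell$.
\item Node $v_p$ receives $u_p$ and $u'_p$, and sends $u_p+u'_p$ to $v'_p$.
\item Receiver $r_1$ obtains these sums, and obtains $M_2$ from $t_2$. It recovers $M_1$.
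\item Node $z_p$ subtracts $u_p$ from the sum, and sends $u'_p$ to $r_2$.
\end{enumerate}
Both pairs achieve rate $2P$ without error, so $C\ge2P$.

\medskip\noindent\textit{Superdense coding alone.} Let $R_1$ and $R_2$ be the message rates. By (R1), the pairs can be treated separately. Every path from $t_j$ to $r_j$ passes through a doubler in component (d). Each such doubler acts as a classical channel, since its only connections to the rest of the network are its classical input and output. Let pair $j$ use $q_{jp}$ qubits and $g_{jp}$ bits in the doubler at $p$, in the sense of \eqref{dom}.

Replace the output of each of these doublers by an independent sample from its distribution $\pi$. The success probability of pair $j$ is then at most $2^{-R_jT}$. By \eqref{dom}, the true success probability is larger by at most the factor $2^{\sum_p(q_{jp}+g_{jp}/3)}$. As $q_{1p}+q_{2p}\le T$ and $g_{1p}+g_{2p}\le2T$, vanishing error requires $R_1+R_2\le\frac53P$. Thus $\SD\le\frac56P$.

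\medskip\noindent\textit{Network coding alone.} Fix all local randomness to values that do not increase the error probability. The helpers, and the relays inside the doublers, then send only constants. Each narrow connection passes on a function of the at most $T$ bits on its link $t\to r$. Denote these bits by $U_p=X_p^0$ in (a), $X_p^s$ in (c), $Y_p$ in (d) and $Z_p$ in (f), and put $S_p=X_p^\ell$. Measure entropy in units of $T$ bits, so that each of these variables has entropy at most $1$.

Let $B$ be everything sent on the links $m_1\to m_2$. There are $\ell P/n$ bundles, so by \eqref{par},
\[
H(B)\le2\alpha\ell P/n=2(\ell x)(\alpha/b)P=O(\epsilon)P.
\]
The topology gives the following relations:
\begin{itemize}
\item $U$ is independent of $M_2$, and $S$ is a function of $U$;
\item $Y_p$ is a function of $(U_p,M_2)$, and $Z_p$ is a function of $(Y_p,S_p)$;
\item the variables $X_p^s$ satisfy the hypothesis of Lemma~\ref{chain} with $Q=(Z,M_2,B)$.
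\end{itemize}
Put $\rho_1=H(Y\mid M_2)$ and $\rho_2=I(M_2;Z)$. Receiver $r_1$ sees a function of $(Y,M_2)$, and $r_2$ sees a function of $Z$. Fano's inequality therefore gives $R_j\le\rho_j+o(1)$ as $T\to\infty$.

Now $H(U\mid M_2)\ge\rho_1$ and $H(Z\mid M_2)\le P-\rho_2$, so
\begin{equation}\label{lower}
H(U\mid Q)\ge H(U\mid M_2)-H(Z\mid M_2)-H(B)\ge\rho_1+\rho_2-P-O(\epsilon)P.
\end{equation}
On the other hand,
\begin{align*}
H(U_p\mid S_p,Q)&\le H(U_p\mid Y_p,M_2)+H(Y_p\mid S_p,Z_p)\\
&=\big[H(U_p\mid M_2)-H(Y_p\mid M_2)\big]+\big[H(Y_p\mid S_p)-H(Z_p\mid S_p)\big]\\
&\le2-H(Y_p\mid M_2)-H(Z_p\mid U).
\end{align*}
Here $\sum_pH(Y_p\mid M_2)\ge\rho_1$. Since $M_2$ is independent of $U$, also
\[
\sum_pH(Z_p\mid U)\ge I(M_2;Z\mid U)=I(M_2;Z,U)\ge\rho_2 .
\]
Hence
\begin{equation}\label{upper}
\sum_pH(U_p\mid S_p,Q)\le2P-\rho_1-\rho_2 .
\end{equation}
Substituting \eqref{lower} and \eqref{upper} in Lemma~\ref{chain} yields
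\[
\frac32(\rho_1+\rho_2)\le\Big(3-\frac{\ln2}2+O(\epsilon)\Big)P,
\qquad\text{so}\qquad
\NC\le\Big(1-\frac{\ln2}6+O(\epsilon)\Big)P.
\]
As $\frac56<1-\frac{\ln2}6$, this also bounds $\SD$. The gain is at least $12/(6-\ln2)-O(\epsilon)$, and a sufficiently small $\epsilon$ completes the proof.
\end{proof}

The protocol above uses phases that are nonlinear functions of the qubits held by a node. Some such departure from QLNC is necessary, as the standard method of tracking Pauli operators through Clifford circuits \cite{Gottesman} shows.

\begin{defn}
In a linear stabiliser protocol, nodes prepare stabiliser states, perform fixed Clifford gates and Pauli measurements, and apply Pauli gates controlled by parities of the bits they hold. Every bit sent or output is such a parity.
\end{defn}

\begin{proposition}\label{stab}
In any network, a linear stabiliser protocol has throughput at most $2\NC$.
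\end{proposition}

\begin{proof}
Compare a run on the messages $M=(M_1,\dots,M_k)$ with a run on all-zero messages. By induction over the operations, the runs can be coupled so that their quantum states differ by a Pauli operator and their classical bits differ by flips, both depending linearly on $M$. Each node can compute these differences for its own registers from its message, if any, and the differences for the registers it receives.

Sending these differences takes two bits per qubit and one bit per bit, and so defines a classical code of duration at most $2T$. In this code, $r_j$ learns the difference $\Lambda_jM$ between its outputs in the two runs. Its output in the quantum protocol is $O_j+\Lambda_jM$, with $O_j$ independent of $M$. If the linear map $M\mapsto\Lambda_jM+M_j$ were nonzero, it would take no value with probability above $\frac12$, and the error probability would be at least $\frac12$. Hence $\Lambda_jM=M_j$, and the classical code is correct.
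\end{proof}

\begin{corollary}
The largest gains satisfy $\Gamma_1=2$, and
\[
\frac94<\frac{12}{6-\ln2}\le\Gamma_k\le2k\qquad\text{for all }k\ge2 .
\]
If the combined protocol must be a linear stabiliser protocol, the supremum of the gain is exactly $2$ for every $k\ge1$.
\end{corollary}

\begin{proof}
Adding isolated pairs scales all throughputs equally. The claims then follow from Propositions~\ref{main}, \ref{one} and \ref{stab}, since the protocol for the doubler is a linear stabiliser protocol.
\end{proof}

\begin{remark}
In the proof of Proposition~\ref{main}, each narrow connection may be replaced by a classical link of unit rate, and the helpers by prior entanglement. The protocol then achieves throughput $P$, and the classical bound is unchanged. So entanglement alone can increase the throughput of a noiseless classical network with two pairs by any factor below $6/(6-\ln2)=1.130\ldots$.
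\end{remark}

\section{Discussion}

These results establish when the factor of two in \cite{Herbert} is a true limit. It cannot be exceeded with one pair, and it cannot be exceeded by linear stabiliser protocols, which include the protocols of that paper. Outside these two cases it fails at the first opportunity: two pairs and a nonlinear code give a factor above $9/4$.

The two constructions differ greatly in size. The one-pair network has $2L+4$ nodes, has gain at least $2L/(L+2)$, and needs only Bell pairs, Bell measurements and modulo-2 sums. The two-pair network is astronomically large and uses multipartite entangled states, so it is a statement about what is possible in principle. Its constant does not depend on the size of the violation in the theorem of Kaced and Csirmaz, which affects only the size of the network.

The exact value of $\Gamma_2$ is not determined here: it lies between $2.261\ldots$ and $4$. The coefficient $1-\frac{\ln 2}{2}$ in Lemma~\ref{chain} comes from one particular order of exposure, and there is no reason to expect it to be optimal. Finding $\Gamma_2$, and finding a small two-pair network whose gain exceeds two, remain open.

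\end{document}
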